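# A short construction of gravitational instantons with non-maximal volume growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of a theorem of Salm: there are gravitational instantons that collapse to $(\mathbb R^2\times S^1)/\mathbb Z_2$ or $(\mathbb R\times T^2)/\mathbb Z_2$, with Atiyah–Hitchin bubbles at the orbifold points and Taub–NUT bubbles at prescribed smooth points. The global analysis consists of two applications of Stokes' theorem, and the remaining analysis takes place on the unit ball of $\mathbb R^4$. No Fredholm theory or blow-up argument is used, and the types ALG, ALG\*, ALH and ALH\* are treated together.

## 1 Introduction

A hyperkähler four-manifold is called a gravitational instanton if it is complete and non-compact and its curvature is square integrable. Gibbons and Hawking (1978) wrote down examples with a circle symmetry. Kronheimer (1989) obtained those of maximal volume growth as hyperkähler quotients. Tian and Yau (1990) and Hein (2012) found examples of slow volume growth by complex Monge–Ampère methods, and Biquard and Minerbe (2011) found others by a Kummer construction. Sun and Zhang (2021) proved that the possible ends are of type ALE, ALF, ALG, ALG\*, ALH or ALH\*.

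Sen (1997) suggested filling in the negative poles of a Gibbons–Hawking metric with Atiyah–Hitchin manifolds. Gluing constructions of this kind were carried out by Foscolo (2019) on the K3 surface and by Schroers and Singer (2021) for ALF spaces. Salm (2024a) extended them to the last four types in the list above.

Salm's proof is the only one of his theorem that we know. It writes the correction to the Kähler forms in terms of potentials, and inverts the Laplacian on weighted Hölder spaces enlarged by one unbounded function. This uses the Fredholm theory of a companion paper (Salm 2024b), a second version of that theory for ALH\* ends, and a blow-up argument to bound the inverse uniformly during the collapse.

In this paper we solve directly for the correction as a closed 2-form. An exact form $\beta$ with a compactly supported primitive satisfies $\|\beta\|_{L^2}=\sqrt2\,\|\beta^+\|_{L^2}$ on every oriented Riemannian four-manifold. This gives a bound on the inverse that is unaffected by the collapse and by the shape of the end. When the circle fibres are scaled to have length about $2\pi$, the gluing error is small in $L^2$, and local elliptic estimates do the rest.

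### 1.1 Results

Let $L\subset\mathbb R^3$ be a lattice of rank one or two and let $B=\mathbb R^3/L$. The involution $\tau(x)=-x$ generates a $\mathbb Z_2$ action on $B$ with fixed points $q_1,\dots,q_m$, where $m=2$ or $m=4$ respectively. We prove Theorem 1.1 of Salm (2024a) in the following quantitative form.

**Theorem 1.1.** *Let $p_1,\dots,p_n$ be distinct points of $(B\setminus\{q_j\})/\mathbb Z_2$, with $n\le4$ if $L$ has rank one and $n\le 8$ if $L$ has rank two. Let $r$ be the distance in $B$ to $S=\{\pm p_i\}\cup\{q_j\}$. There are constants $\epsilon_0,C>0$ and, for every $0<\epsilon<\epsilon_0$, a gravitational instanton $(M_{B,n},g_\epsilon)$ with these properties.*

1. *Let $K$ be a compact subset of the Atiyah–Hitchin manifold. For small $\epsilon$, the manifold $M_{B,n}$ contains a copy of $K$ at each $q_j$, on which $\epsilon^{-2}g_\epsilon=g^{AH}+O(\epsilon^{1/2})$ in every $C^k$ norm.*
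2. *The same holds at each $p_i$, with Taub–NUT space in place of the Atiyah–Hitchin manifold.*
3. *As $\epsilon\to0$, $(M_{B,n},g_\epsilon)$ converges to $B/\mathbb Z_2$ in the pointed Gromov–Hausdorff sense, with bounded curvature away from $S$. More precisely, outside $m+n$ compact sets, $M_{B,n}$ is a circle bundle over $\{r>2\epsilon^{2/3}\}/\mathbb Z_2$. There the fibres have length at most $C\epsilon$ and $|\mathrm{Rm}(g_\epsilon)|\le Cr^{-2}$.*

In Section 2 we build the approximate solution and cover it by charts with uniform bounds (Theorem 2.5). In Section 3 we invert the linearised equation and apply the contraction principle. In Section 4 we describe the metric at infinity.

The geometry in Section 2 is that of Sen, Foscolo, Schroers–Singer and Salm. The formulation in terms of triples of 2-forms is due to Donaldson (2006), and we fix the volume form as Foscolo does. The $L^2$ identity above is classical, and is exploited in Donaldson and Sullivan (1989) and Donaldson (2006). The plan of combining a global $L^2$ estimate with local elliptic estimates comes from Joyce (2000, Chapter 11). Non-injective charts appear in Tian and Yau (1990), and their sheets are counted in Biquard and Minerbe (2011) and Salm (2024b). Identity (3.5) is a form of the energy identity for the Fueter equation; compare Hohloch, Noetzel and Salamon (2009). Our contribution is to show that these tools suffice.

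Besides the classical facts recalled at the start of Section 2, the analytic input is interior regularity and Schauder estimates for linear elliptic systems (Douglis and Nirenberg 1955; Morrey 1966, Chapter 6).

Throughout, $\epsilon$ is sufficiently small. The constants $C$ and $C_k$ may depend on $L$ and the $p_i$, but not on $\epsilon$ or on the point under consideration.

## 2 The approximate solution

A triple $\omega=(\omega_1,\omega_2,\omega_3)$ of 2-forms on a four-manifold is *definite* if the matrix $(\omega_i\wedge\omega_j)$ is definite at every point. It then determines an orientation and a unique metric $g_\omega$ for which the $\omega_i$ are self-dual and the matrix $Q$ defined by
$$\tfrac12\,\omega_i\wedge\omega_j=Q_{ij}\operatorname{Vol}_{g_\omega}$$
has trace 3. The value of $g_\omega$ at a point is a smooth function of the value of $\omega$ there, and $g_{c\omega}=c\,g_\omega$ for $c>0$. If $\omega$ is closed and $Q=I$, then $g_\omega$ is hyperkähler (Donaldson 2006).

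Let $V$ be a positive harmonic function on a flat three-manifold with a parallel orthonormal coframe $dy_1,dy_2,dy_3$. Let $\eta$ be a connection form on a principal $\mathbb R/2\pi\mathbb Z$-bundle, with $d\eta=*dV$. The *Gibbons–Hawking triple*
$$\omega_i=dy_i\wedge\eta+V*dy_i \tag{2.1}$$
is hyperkähler. Its metric is $V|dy|^2+V^{-1}\eta^2$ and its volume form is $V\,dy_1\wedge dy_2\wedge dy_3\wedge\eta$. By a *reflection* we mean an involution of the bundle that covers $y\mapsto-y$ and pulls $\eta$ back to $-\eta$. A reflection reverses the circle action, and it preserves (2.1) if $V$ is even.

For $\kappa\in\mathbb Z$, let $(P_\kappa,\eta_\kappa)$ be the bundle over $\mathbb R^3\setminus\{0\}$ belonging to $V=1+\kappa/(2|y|)$, and let $\omega^{(\kappa)}$ and $g^{(\kappa)}$ be the resulting triple and metric. Adding one point to $P_1$ gives *Taub–NUT space*. The projection $y$ extends smoothly over this point, and $\omega^{(1)}$ extends to a hyperkähler triple $\omega^{TN}$.

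The *Atiyah–Hitchin manifold* is the moduli space of centred monopoles of charge two. It is complete and hyperkähler. Outside a compact set it is $P_{-4}|_{\{|y|>s_0\}}/\iota$, for a reflection $\iota$ and some $s_0\ge4$. There $g^{AH}-g^{(-4)}$ decays exponentially in $|y|$ with all derivatives (Atiyah and Hitchin 1988; Gibbons and Manton 1986; see also Schroers and Singer 2021, §1.4). We need only the following standard consequence. For a suitable choice of the hyperkähler triple $\omega^{AH}$, there is a triple of 1-forms $\sigma$ on the end with
$$\omega^{AH}=\omega^{(-4)}+d\sigma,\qquad |\nabla^k\sigma|\le C_k|y|^{-2-k}, \tag{2.2}$$
measured with $g^{(-4)}$.

*Remark 2.1.* To deduce (2.2) from the statement about metrics, write $\omega_i^{AH}=\sum_jA_{ij}\omega_j^{(-4)}+\xi_i$ with $\xi_i$ anti-self-dual for $g^{(-4)}$. Each triple is parallel for its own metric, so $dA$ and $\nabla\xi$ decay exponentially with all derivatives. The curvature of $\Lambda^-$ has eigenvalues asymptotic to a non-zero multiple of $|y|^{-3}(1,1,-2)$. Hence $|\xi|\le C|y|^3|\nabla^2\xi|$ decays exponentially too. The matrix $A$ tends exponentially fast to a constant orthogonal matrix, which we absorb into $\omega^{AH}$. Integrating the closed forms $\omega^{AH}-\omega^{(-4)}$ from infinity along horizontal radial rays gives $\sigma$.

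### 2.1 The bulk space

#### 2.1.1 Harmonic function

Write points of $B=\mathbb R^2\times S^1$ or $B=\mathbb R\times T^2$ as $x=(x',x'')$, and let $v$ be the volume of the compact factor. Solving $\Delta G=2\pi\delta_0$, with $\Delta=d^*d$, by a Fourier series in $x''$ gives
$$G(x)=\frac1v\Big(-\ell(x')+\sum_{0\neq\xi\in2\pi L^*}k_\xi(x')\,e^{i\langle\xi,x''\rangle}\Big).$$
In rank one, $\ell=\log|x'|$ and $k_\xi=K_0(|\xi||x'|)$, where $K_0$ is the modified Bessel function. In rank two, $\ell=\pi|x'|$ and $k_\xi=\pi|\xi|^{-1}e^{-|\xi||x'|}$. The sum converges as a distribution and decays exponentially as $|x'|\to\infty$. The function $G$ is even. By Weyl's lemma it is smooth away from $0$, and $G-1/(2|x|)$ is smooth near $0$.

Define an even harmonic function on $B\setminus S$ by
$$h(x)=\sum_i\big(G(x-p_i)+G(x+p_i)\big)-4\sum_jG(x-q_j).$$
At infinity,
$$h=\frac{4m-2n}{v}\,\ell+O(1). \tag{2.3}$$
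The hypothesis of Theorem 1.1 says that $n\le2m$. Hence
$$h\ge-C-2/r\quad\text{on }B\setminus S. \tag{2.4}$$
This is the only information about $h$ at infinity that the proof uses.

#### 2.1.2 Circle bundle and involution

**Lemma 2.2.** *There is a circle bundle $P\to B\setminus S$ that has a connection $\eta$ with $d\eta=*dh$ and a reflection $\tilde\tau$.*

*Proof.* Choose one lift of each $p_i$ to $B$ and put
$$f=\sum_iG(x-p_i)-2\sum_jG(x-q_j),$$
so that $h=f+\tau^*f$. The group $H_2(B\setminus S;\mathbb Z)$ is generated by small spheres around the points of $S$ and, in rank two, one torus $\{x'=\text{const}\}$. The periods of $*df$ on the spheres lie in $2\pi\mathbb Z$. In rank two, add to $f$ a multiple of the odd function $x'$ so that the period on the torus vanishes. This does not change $f+\tau^*f$. Now $*df$ is the curvature of a connection on a circle bundle $E$.

Let $P_x$ be the set of equivariant maps $E_{-x}\to E_x$. Since $\tau$ reverses orientation, the induced connection on $P$ has curvature $*df-\tau^*(*df)=*dh$. Taking inverses defines an involution $\tilde\tau\colon P_x\to P_{-x}$. It preserves horizontal paths and reverses the circle action, so $\tilde\tau^*\eta=-\eta$. ∎

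#### 2.1.3 The collapsing parameter

We work at the scale of the bubbles, and multiply the metric by $\epsilon^2$ only at the end. Put
$$y=x/\epsilon,\qquad s=r/\epsilon,\qquad V=1+\epsilon h.$$
Then $d\eta=*dV$ for the metric $|dy|^2$. Thus (2.1) defines a $\tilde\tau$-invariant triple $\omega^{GH}$ on $P$, with metric $g^{GH}$ where $V>0$. By (2.4),
$$V\ge\tfrac14\quad\text{where }s\ge4. \tag{2.5}$$
The *bulk space* is the hyperkähler manifold $P|_{\{s>s_0\}}/\tilde\tau$.

### 2.2 The interpolation of the Kähler forms

#### 2.2.1 The complete manifold

Fix $r_0>0$ such that the balls of radius $2r_0$ around the points of $S$ are embedded and disjoint. Centre the coordinate $x$ at one of these points. Let $\kappa=1$ if it is $\pm p_i$ and $\kappa=-4$ if it is $q_j$.

**Lemma 2.3.** *Over $0<|x|<r_0$, the bundle $P$ can be identified with $P_\kappa$ so that*
$$\omega^{GH}=\omega^{(\kappa)}+\epsilon^{-1}db.$$
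*Here $b$ is a triple of smooth 1-forms on $\{|x|\le r_0\}$ that is independent of $\epsilon$ and vanishes at $x=0$. At $q_j$ we can arrange that $\tilde\tau=\iota$ and $\tau^*b=b$.*

*Proof.* Write $h=\kappa/(2|x|)+h_0$, with $h_0$ harmonic on the ball. Let $a$ be the primitive of $*dh_0$ given by radial integration from the origin. The connection $\eta-a$ has the same curvature as $\eta_\kappa$, and the punctured ball is simply connected. So we can identify the bundles in such a way that $\eta=\eta_\kappa+a$. Then
$$\omega_i^{GH}-\omega_i^{(\kappa)}=\epsilon^{-1}\big(dx_i\wedge a+h_0*dx_i\big),$$
where $*$ refers to $|dx|^2$. The form in brackets is smooth and closed on the whole ball. Let $b_i$ be its radial primitive.

At $q_j$ the function $h_0$ is even, so $\tau^*a=-a$ and $\tau^*b=b$. Both $\tilde\tau$ and $\iota$ are then reflections of $(P_{-4},\eta_{-4})$. Their composition covers the identity and preserves the connection, so it is a constant rotation $e^{i\theta}$. Thus $\tilde\tau=e^{i\theta}\iota=e^{i\theta/2}\iota\, e^{-i\theta/2}$, and rotating the identification makes the two reflections equal. ∎

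**Definition 2.4.** Take the bulk space, one copy of Taub–NUT space for each $p_i$, and one Atiyah–Hitchin manifold for each $q_j$. Remove the region $|y|\ge r_0/\epsilon$ from each of these copies, and attach what remains to the bulk space over $s_0<|y|<r_0/\epsilon$ using Lemma 2.3. The resulting connected manifold is $M=M_{B,n}$.

Changing $\epsilon$ only changes the lengths of the collars, so the diffeomorphism type of $M$ is fixed. Extend $s$ to $M$ by setting $s=s_0$ outside the bulk space.

Let $R=\epsilon^{-1/3}$ and $\chi=\chi_0(s/R)$, where $\chi_0$ is a fixed smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$\omega=\begin{cases}\omega^{TN}+\epsilon^{-1}db&\text{on the Taub–NUT pieces,}\\ \omega^{AH}+d\big(\chi(\epsilon^{-1}b-\sigma)\big)&\text{on the Atiyah–Hitchin pieces,}\\ \omega^{GH}&\text{elsewhere.}\end{cases}$$
By (2.2) and Lemma 2.3, this is a smooth closed triple on $M$. We call the regions $R\le s\le2R$ around the $q_j$ the *necks*.

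#### 2.2.2 Error estimates

Let $D_t$ be the ball of radius $t$ about $0\in\mathbb R^4$, and let $D=D_1$. A *chart at* $z\in M$ consists of a scale $\rho_z>0$ and a local diffeomorphism $\psi_z\colon D\to M$ with $\psi_z(0)=z$. It need not be injective. We write
$$u_z=\psi_z^*u\ \text{ for a function,}\qquad u_z=\rho_z^{-2}\psi_z^*u\ \text{ for a 1-form, 2-form or metric.}$$
Norms on $D$ refer to the Euclidean components.

**Theorem 2.5.** *The triple $\omega$ is definite, and $g=g_\omega$ is complete and has infinite volume. There are a constant $s_1$ and a chart at every $z\in M$ such that:*

*(a) $g_z\ge C^{-1}g_{\mathbb R^4}$, and $\|g_z\|_{C^k(D)}+\|\omega_z\|_{C^k(D)}\le C_k$ for all $k$.*

*(b) Each point of $M$ has at most $C\rho_z^4/s(z)$ preimages under $\psi_z$.*

*(c) $Q=I$ outside the necks, and the necks have volume at most $C\epsilon^{-1}$. Moreover $\|(Q-I)_z\|_{C^k(D)}\le C_k\epsilon$, and $(Q-I)_z=0$ if $s(z)>3R$.*

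*(d) $\rho_z=1$ if $s(z)\le s_1$, and $\rho_z=\frac14s(z)\sqrt{V(z)}\ge1$ otherwise.*

*Proof.* **Step 1: charts on the bulk space.** Suppose that $s(z)>2s_0$. Lift $z$ to $P$, and lift its base point to $y_0\in\mathbb R^3$. Put
$$t=s(z)/4,\qquad V_0=V(y_0),\qquad \rho_z=t\sqrt{V_0}.$$
By (2.5), the function $\hat V(w)=V(y_0+tw)/V_0$ is positive and harmonic on $\{|w|<2\}\subset\mathbb R^3$, and $\hat V(0)=1$. Harnack's inequality and the derivative estimates for harmonic functions give universal bounds for $\hat V$, $\hat V^{-1}$ and all their derivatives on $\{|w|\le1\}$. The radial primitive $\hat a$ of $*d\hat V$ therefore has universal bounds as well.

In the coordinate $w$, the curvature of $P$ is $tV_0\,d\hat a$. So the pull-back of $P$ to this ball has a fibre coordinate $\theta$, vanishing at $z$, in which $\eta=d\theta+tV_0\hat a$. For $(w,w_4)\in D$, let $\psi_z(w,w_4)$ be the point of $M$ with $y=y_0+tw$ and $\theta=tV_0w_4$. Then
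$$(\omega_i^{GH})_z=dw_i\wedge(dw_4+\hat a)+\hat V*dw_i .$$
This triple is universally bounded in every $C^k$ norm, and it takes values in a fixed compact set of definite triples. On the image of the chart, $\frac34s(z)\le s\le\frac54s(z)$.

We count preimages, using $t\ge1$ and $V_0\ge\frac14$. A point of the bulk space has two lifts to $P$. Since $L$ has rank at most two, the base point of each has at most $C(1+\epsilon t)^2\le Ct^2$ lifts to $\{|y-y_0|<t\}$. Each angle $\theta$ is attained by at most $1+tV_0/\pi\le CtV_0$ values of $w_4$. The total is at most $Ct^3V_0\le C\rho_z^4/s(z)$, which is (b).

**Step 2: the interpolation term.** In such a chart $\omega=\omega^{GH}$, unless the image meets the region $s\le2R$ around some $q_j$. In that case $s(z)\le3R$ and $\frac14\le V\le2$, so $\rho_z$ is comparable to $t$, and
$$\omega-\omega^{GH}=d\big((1-\chi)(\sigma-\epsilon^{-1}b)\big).$$
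The function $\chi_z$ is bounded in every $C^k$ norm, because $t\le R$. Writing $b=\sum_lb^l\,dx_l$, we have
$$(\epsilon^{-1}b)_z=\rho_z^{-2}\,t\sum_lb^l(\epsilon y_0+\epsilon tw)\,dw_l .$$
Since $b(0)=0$ and $\epsilon t\le1$, the functions in this sum are $O(\epsilon t)$ in every $C^k$ norm. Thus $(\epsilon^{-1}b)_z=O(\epsilon)$ in every $C^k$ norm.

By Lemma 2.3 it follows that $g_z^{(-4)}$ satisfies the bounds in (a). Hence (2.2) gives $\sigma_z=O(s(z)^{-3})$ in every $C^k$ norm. Altogether,
$$\|\omega_z-\omega_z^{GH}\|_{C^k(D)}\le C_k\big(\epsilon+s(z)^{-3}\big). \tag{2.6}$$
Fix $s_1\ge2s_0$ so large that, for $s(z)>s_1$ and small $\epsilon$, this keeps $\omega_z$ in a fixed compact set of definite triples. Then (a) holds at these points.

Outside the necks, $\omega$ agrees with a hyperkähler triple on $\{s>s_0\}$. A chart that meets a neck has $R/2\le s(z)\le3R$, and then the right side of (2.6) is $O(\epsilon)$ because $R^{-3}=\epsilon$. The necks have volume $O(R^3)$. This gives (c).

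**Step 3: the remaining points.** The set $\{s\le s_1\}$ consists of fixed compact subsets of Taub–NUT space and of the Atiyah–Hitchin manifold. Here take $\rho_z=1$ and $\psi_z(w)=\exp_z(cw)$, using the model metric and a fixed $c>0$ smaller than its injectivity radius on these sets. On the images, either $\omega=\omega^{AH}$ or
$$\omega=\omega^{TN}+\epsilon\sum_{j<l}(db)_{jl}(\epsilon y)\,dy_j\wedge dy_l=\omega^{TN}+O(\epsilon) \tag{2.7}$$
in every $C^k$ norm. So $\omega$ is definite there, and (a) and (b) hold. In the second case $\omega$ is a Gibbons–Hawking triple away from one point, so $Q=I$ by continuity.

Finally, outside a compact set we have $g=g^{GH}\ge\frac14|dy|^2$, the fibres are compact, and $V\ge\frac14$. Hence $g$ is complete and has infinite volume. ∎

## 3 The deformation problem

From now on, self-duality, the volume form $\operatorname{Vol}$ and $L^2$ norms on $M$ refer to $g$.

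### 3.1 Deformation of definite triples

For triples of 2-forms $\beta$ and $\gamma$, define a matrix-valued function $N(\beta,\gamma)$ by $\frac12\beta_i\wedge\gamma_j=N(\beta,\gamma)_{ij}\operatorname{Vol}$. We look for a closed triple $\beta$ with
$$\beta_i\wedge\omega_j=\big(I-Q-N(\beta,\beta)\big)_{ij}\operatorname{Vol}. \tag{3.1}$$
The right side is symmetric in $i$ and $j$, so (3.1) implies
$$\tfrac12(\omega_i+\beta_i)\wedge(\omega_j+\beta_j)=\delta_{ij}\operatorname{Vol}.$$
A smooth solution therefore makes $\omega+\beta$ a hyperkähler triple.

Fix $\alpha\in(0,1)$. On $D$ we use the usual interior Hölder norm. With $\lambda_w=1-|w|$, it is
$$|u|^*=\sum_{k=0}^2\sup_w\lambda_w^k|\partial^ku(w)|+\sup_{w\ne w'}\min(\lambda_w,\lambda_{w'})^{2+\alpha}\frac{|\partial^2u(w)-\partial^2u(w')|}{|w-w'|^\alpha}.$$
It satisfies $|uu'|^*\le C|u|^*|u'|^*$ and $|u|^*\le C\|u\|_{C^3(D)}$. For functions and 2-forms on $M$, and for tuples of them, set
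$$\|u\|=\|u\|_{L^2(M)}+\sup_{z\in M}|u_z|^*.$$
The closed triples of finite norm form a Banach space, and $\sup_M|u|\le C\|u\|$.

For a 2-form $\beta$ we have $|\beta_z|_{g_z}=|\beta|_g\circ\psi_z$ and $\operatorname{Vol}_{g_z}=\rho_z^{-4}\psi_z^*\operatorname{Vol}$. Parts (a) and (b) of Theorem 2.5 therefore give
$$\|\beta_z\|_{L^2(D)}\le C\,s(z)^{-1/2}\,\|\beta\|_{L^2(M)}. \tag{3.2}$$
This inequality is what allows us to pass from global to local estimates.

### 3.2 The constant and quadratic parts

By Theorem 2.5(c), $I-Q$ is $O(\epsilon)$ in every chart and is supported in a set of volume $O(\epsilon^{-1})$. Hence
$$\|I-Q\|\le C\epsilon^{1/2}. \tag{3.3}$$
In a chart, $N(\beta,\gamma)$ has entries $\frac12(\beta_i)_z\wedge(\gamma_j)_z/\operatorname{Vol}_{g_z}$. On $M$ we have $\|N(\beta,\gamma)\|_{L^2}\le C\sup|\beta|\,\|\gamma\|_{L^2}$. Hence
$$\|N(\beta,\gamma)\|\le C\|\beta\|\,\|\gamma\|. \tag{3.4}$$

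### 3.3 The linearised equation

We first show that there is no obstruction to solving the linearised equation.

**Lemma 3.1.** *Every smooth, closed, self-dual 2-form $\zeta\in L^2(M)$ is zero.*

*Proof.* The triple $\hat\omega=Q^{-1/2}\omega$ satisfies $\frac12\hat\omega_i\wedge\hat\omega_j=\delta_{ij}\operatorname{Vol}$ and $|\hat\omega-\omega|\le C\epsilon$. Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. At each point there is an oriented orthonormal coframe in which $\pm\hat\omega_i=e^0\wedge e^i+e^j\wedge e^l$, with one sign for all of the connected manifold $M$. In this coframe one checks that
$$|\xi\wedge\hat\omega_i|=|\xi|,\qquad \langle\xi\wedge\hat\omega_i,\ \xi'\wedge\hat\omega_j\rangle\operatorname{Vol}=\pm\,\xi\wedge\xi'\wedge\hat\omega_l$$
for all covectors $\xi,\xi'$. Thus, for any three covectors,
$$\Big|\sum_i\xi_i\wedge\hat\omega_i\Big|^2\operatorname{Vol}=\sum_i|\xi_i|^2\operatorname{Vol}\pm2\sum_{(i,j,l)}\xi_i\wedge\xi_j\wedge\hat\omega_l. \tag{3.5}$$

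Write $\zeta=\sum u_i\omega_i$, with $u=(u_1,u_2,u_3)\in L^2$. Since $\zeta$ and the $\omega_i$ are closed, $\sum du_i\wedge\omega_i=0$. Apply (3.5) with $\xi_i=du_i$. Replacing $\hat\omega$ by $\omega$ causes an error of at most $C\epsilon|du|^2$, so
$$\tfrac12|du|^2\operatorname{Vol}\le\mp2\sum_{(i,j,l)}du_i\wedge du_j\wedge\omega_l=\mp2\,d\Big(\sum_{(i,j,l)}u_i\,du_j\wedge\omega_l\Big).$$
Multiply by $\varphi^2$, where $\varphi$ has compact support, and apply Stokes' theorem. This gives $\|\varphi\,du\|_{L^2}^2\le C\|\varphi\,du\|_{L^2}\|u\,d\varphi\|_{L^2}$, and so
$$\|\varphi\,du\|_{L^2}\le C\sup|d\varphi|\;\|u\|_{L^2}.$$
As $g$ is complete, we can take $\varphi=1$ on any given compact set with $\sup|d\varphi|$ arbitrarily small. Hence $u$ is constant. Since $u\in L^2$ and the volume is infinite, $u=0$. ∎

**Proposition 3.2.** *There is a linear map $T$ that assigns to each triple of functions $f$ with $\|f\|<\infty$ a closed 2-form $Tf$ such that*
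$$Tf\wedge\omega_j=f_j\operatorname{Vol},\qquad \|Tf\|\le C\|f\|.$$

*Proof.* The equation says that the self-dual part of $Tf$ is $\phi=\frac12\sum_j(Q^{-1}f)_j\,\omega_j$. By Theorem 2.5, $\|\phi\|\le C\|f\|$.

**Step 1: solution in $L^2$.** Let $\mathcal Z$ be the $L^2$ closure of $\{da: a\in\Omega^1_c(M)\}$. Its elements are closed as distributions. By Stokes' theorem and continuity, every $\beta\in\mathcal Z$ satisfies
$$0=\int_M\beta\wedge\beta=\|\beta^+\|_{L^2}^2-\|\beta^-\|_{L^2}^2 .$$
Thus $\|\beta\|_{L^2}=\sqrt2\,\|\beta^+\|_{L^2}$. The map $\beta\mapsto\beta^+$ from $\mathcal Z$ to $L^2(\Lambda^+)$ is therefore injective with closed range.

A self-dual $L^2$ form $\zeta$ orthogonal to the range satisfies $\int\zeta\wedge da=0$ for all $a\in\Omega_c^1(M)$. So it is weakly closed and coclosed, hence smooth, and it vanishes by Lemma 3.1. There is therefore a unique $\beta\in\mathcal Z$ with $\beta^+=\phi$. We set $Tf=\beta$, and note that $\|\beta\|_{L^2}\le C\|f\|$.

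**Step 2: pointwise bound.** A closed 2-form $\gamma$ satisfies $d*\gamma=d(2\gamma^+-\gamma)=2\,d*\gamma^+$. Its Hodge Laplacian is therefore
$$\Delta\gamma=dd^*\gamma=2\,dd^*\gamma^+. \tag{3.6}$$
Suppose $\gamma\in L^2(D)$ is closed and $\gamma^+$ is locally $C^{2,\alpha}$, for a metric with the bounds in Theorem 2.5(a). By interior regularity and the Schauder estimate for $\Delta$, the form $\gamma$ is locally $C^{2,\alpha}$ and
$$\|\gamma\|_{C^{2,\alpha}(D_{1/4})}\le C\big(\|\gamma^+\|_{C^{2,\alpha}(D_{1/2})}+\|\gamma\|_{L^2(D_{1/2})}\big). \tag{3.7}$$
Take $\gamma=\beta_z$ and use (3.2). We obtain $|\beta(z)|\le C\|f\|$ for every $z\in M$. Consequently $\sup_D|\beta_z|\le C\|f\|$ in every chart.

**Step 3: Hölder bound.** Fix $z\in M$ and $w\in D$. Compose the components of $\beta_z$ and $g_z$ with the map $w'\mapsto w+\lambda_ww'$ from $D$ to itself. The new form is closed, and the new metric satisfies the same bounds, so (3.7) applies. Its right side is at most $C(|\phi_z|^*+\sup_D|\beta_z|)\le C\|f\|$.

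This bounds the derivative terms of $|\beta_z|^*$ at $w$, and the Hölder quotient between $w$ and any point within distance $\lambda_w/4$. The remaining Hölder quotients are bounded by the second-derivative term. Thus $|\beta_z|^*\le C\|f\|$. ∎

### 3.4 The non-linear equation and existence

**Proposition 3.3.** *Equation (3.1) has a smooth closed solution $\beta$ such that, for all $k$ and all $z\in M$,*
$$\|\beta_z\|_{C^k(D_{1/2})}\le C_k\big(\epsilon/s(z)\big)^{1/2}.$$

*Proof.* Applying $T$ to each row, define
$$\Phi(\beta)=T\big(I-Q-N(\beta,\beta)\big)$$
on the Banach space of closed triples. By (3.3), (3.4) and Proposition 3.2, there is a constant $A$, independent of $\epsilon$, with
$$\|\Phi(0)\|\le A\epsilon^{1/2},\qquad\|\Phi(\beta)-\Phi(\gamma)\|\le A\big(\|\beta\|+\|\gamma\|\big)\|\beta-\gamma\|.$$
If $8A^2\epsilon^{1/2}\le1$, then $\Phi$ maps the closed ball of radius $2A\epsilon^{1/2}$ to itself and is a contraction there. Its fixed point $\beta$ solves (3.1).

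It remains to prove regularity. Equation (3.1) has the form $\beta^+=e+\nu(\beta,\beta)$. Here $e_i=\frac12\sum_j(Q^{-1}-I)_{ij}\,\omega_j$, and $\nu$ is pointwise bilinear, with coefficients that are uniformly bounded in every $C^k$ norm in the charts. By (3.6),
$$\Delta\beta-2\,dd^*\nu(\beta,\beta)=2\,dd^*e .$$
Expand this in the chart at $z$. In each quadratic term, regard a factor with the smaller number of derivatives as a coefficient. The result is a linear system for $\beta_z$. Its leading coefficients differ from those of $\Delta$ by $O(\epsilon^{1/2})$, so it is uniformly strongly elliptic.

The coefficients involve at most one derivative of $\beta_z$. A $C^{k,\alpha}$ bound on $\beta_z$ thus bounds them in $C^{k-1,\alpha}$, and Schauder theory gives a $C^{k+1,\alpha}$ bound on a smaller ball. By induction from $k=2$, the triple $\beta$ is smooth, and for $k\ge2$
$$\|\beta_z\|_{C^k(D_{1/2})}\le C_k\big(\|e_z\|_{C^{k+1}(D)}+\|\beta_z\|_{L^2(D)}\big).$$
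The second term is at most $C(\epsilon/s(z))^{1/2}$ by (3.2). By Theorem 2.5(c), the first term is $O(\epsilon)$ and vanishes unless $s(z)\le3R$. In that range $\epsilon\le(\epsilon/s(z))^{1/2}$. ∎

*Proof of Theorem 1.1.* Let $\tilde g$ be the hyperkähler metric of $\omega+\beta$, and put $g_\epsilon=\epsilon^2\tilde g$. The metric is a smooth pointwise function of the triple. So Theorem 2.5(a) and Proposition 3.3 give, at every $z\in M$,
$$|\nabla_g^k(\tilde g-g)|_g\le C_k\big(\epsilon/s(z)\big)^{1/2}\rho_z^{-k},\qquad|\mathrm{Rm}(\tilde g)|_{\tilde g}\le C\rho_z^{-2}. \tag{3.8}$$
In particular $\tilde g$ is uniformly equivalent to $g$, and hence complete.

The set $\{s\le s_1\}$ has bounded volume. On its complement $\rho^{-4}=256\,s^{-4}V^{-2}$, and $g$ is uniformly equivalent to $g^{GH}$. Divide the base according to the nearest point of $S$. Using (2.5), we find
$$\int_M|\mathrm{Rm}(\tilde g)|^2\operatorname{Vol}\le C+C\int_{\{s>s_1\}}\frac{V\,d^3y}{s^4V^2}\le C+C\,|S|\int_{\{y\in\mathbb R^3:\,|y|>s_1\}}\frac{d^3y}{|y|^4}<\infty .$$
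Thus $(M,g_\epsilon)$ is a gravitational instanton.

On a fixed compact subset of the Atiyah–Hitchin manifold, $\omega=\omega^{AH}$ once $R$ is large. On a fixed compact subset of Taub–NUT space, (2.7) holds. Since $\rho_z\ge1$, properties 1 and 2 follow from (3.8).

The region $r>2\epsilon^{2/3}$ is the region $s>2R$. It is a circle bundle on which $g=g^{GH}$. There (3.8) and (2.5) give
$$g_\epsilon=\big(1+O(\epsilon^{1/2})\big)\big(V|dx|^2+\epsilon^2V^{-1}\eta^2\big),\qquad|\mathrm{Rm}(g_\epsilon)|\le\frac{C}{\epsilon^2s^2V}\le\frac{C}{r^2},$$
where the first formula compares quadratic forms. So the fibres have length $O(\epsilon)$. Moreover $V\to1$ uniformly on compact subsets of $B\setminus S$.

Finally, fix $0<\delta<r_0$. Each component of $\{s\le\delta/\epsilon\}$ has $g_\epsilon$-diameter $O(\delta+\epsilon)$. Indeed, its part with $s\le s_1$ has bounded $g$-diameter, and on the rest $g$ is uniformly equivalent to $g^{GH}$, with $\frac14\le V\le2$. Letting $\epsilon\to0$ and then $\delta\to0$ proves the convergence to $B/\mathbb Z_2$. This is property 3. ∎

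## 4 Global properties of $M_{B,n}$

No rate of decay was prescribed in the construction, but the estimates provide one.

**Proposition 4.1.** *On $\{r>2\epsilon^{2/3}\}$, with norms and derivatives taken with respect to $\epsilon^2g^{GH}$,*
$$|\nabla^k(g_\epsilon-\epsilon^2g^{GH})|\le C_k\,\epsilon\,r^{-1/2}\big(r\sqrt V\big)^{-k}.$$
*For fixed $\epsilon$, the volume of a ball of radius $t\to\infty$ about a fixed point is comparable to $t^2$ if $L$ has rank one. If $L$ has rank two, it is comparable to $t^{4/3}$ for $n<8$ and to $t$ for $n=8$.*

*Proof.* The estimate is (3.8) after rescaling. By (2.3), at infinity $V$ is comparable to $1$ if $n=2m$. Otherwise it is comparable to $\log r$ in rank one and to $r$ in rank two. In all cases the distance from a fixed point is comparable to $r\sqrt V$. The volume enclosed by a level set of $r$ is comparable to $r^2V$ in rank one and to $rV$ in rank two. ∎

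Thus $g_\epsilon$ approaches its Gibbons–Hawking end at a polynomial rate, which we have not tried to optimise. Salm (2024a, §4) matches these ends with the models of Sun and Zhang (2021). In rank one they are of type ALG\* for $n<4$ and ALG for $n=4$. In rank two they are of type ALH\* for $n<8$ and ALH for $n=8$. He also computes the homology of $M_{B,n}$ there. Those computations play no part in Theorem 1.1, and we do not repeat them.
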